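\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,geometry}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quantum charges and spacetime geometry:\\
Braid statistics from a free gauge field}
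\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a local relativistic quantum field theory in three dimensions whose charges obey braid statistics. The theory is the free Maxwell--Chern--Simons field in its ground state, on a static globally hyperbolic spacetime with the causal structure of Minkowski space. We prove Haag duality for double cones and for cones based on a time slice. For every real $q$ there is a superselection sector which can be localized in any spacelike cone and, unless $q=0$, in no bounded region. The braiding of two such sectors is $e^{-iqq'/2}$. Each has a ground state, and they exhaust the irreducible cone-localized representations with a ground state. The observables invariant under charge conjugation carry non-Abelian braided sectors, and the Proca field carries anyons on a four-dimensional spacetime with Cauchy surface $\R^2\times S^1$. The charges owe their existence to the geometry at spatial infinity. We show that no linear theory in a Minkowski vacuum has Poincar\'e covariant charges of this kind.
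\end{abstract}

\tableofcontents

\section{Introduction}

In two space dimensions a particle carrying both charge and magnetic flux acquires an Aharonov--Bohm phase when it goes around another one. Such particles, the anyons \cite{Wi}, need be neither bosons nor fermions. Local quantum theory has a well developed place for them. Buchholz and Fredenhagen showed that the charge of a massive particle can be localized in a spacelike cone \cite{BF}, a weaker property than the localization in bounded regions assumed by Doplicher, Haag and Roberts \cite{DHR}. In three spacetime dimensions the statistics of such charges is a representation of the braid group \cite{FRS,FG}.

This theory has lacked relativistic examples. Mund proved that there are no free anyon fields on Minkowski space \cite{Mu}, and Bros and Mund that braid statistics of massive particles forces non-trivial scattering \cite{BM}. The fields of Plaschke are either localized only in wedges or non-relativistic \cite{Pl}. Cone-localized braided sectors have been established in quantum spin systems \cite{Na,BK}. We do not know of an earlier rigorous example in a local relativistic theory.

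The aim of this paper is to give one, by letting the spacetime do the work that an interaction has to do in flat space. The idea that the global structure of spacetime may produce new particles goes back to Ashtekar and Sen \cite{AS}. Brunetti and Ruzzi \cite{BR} gave it a model independent form, finding sectors that carry representations of the fundamental group; Aharonov--Bohm realizations were given in \cite{DRV}. Those sectors are localized in bounded regions and have permutation statistics. At the end of \cite{BR} the authors ask for gauge fields that give rise to topological sectors, raise the question of low dimensions, and point to a possible kinship with Chern--Simons theory. We follow these three suggestions, though the sectors we find are of a different kind from theirs.

We consider the observables of the free Maxwell--Chern--Simons field \cite{DJT} on a static spacetime conformal to three-dimensional Minkowski space. The reference representation is that of the ground state. No charged matter is added. We prove, first, that the net satisfies Haag duality for cones based on a time slice, so that the general theory of \cite{BF,FRS,FG} applies (Theorem \ref{duality}). Secondly, there is a one-parameter family of sectors $\pi_q$ which can be localized in every spacelike cone but, for $q\neq0$, in no bounded region (Theorem \ref{sectors}). Thirdly, their braiding is
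\[
\eps(q,q')=e^{-iqq'/2},
\]
which is that of the Wilson lines of Abelian Chern--Simons theory (Theorem \ref{braiding}). Every statistics phase occurs, and passing to a subnet gives non-Abelian braid statistics (Proposition \ref{plektons}). Fourthly, each $\pi_q$ has a ground state, and no other irreducible cone-localized representation has one (Theorem \ref{ground}).

The mechanism is simple. In our spacetime a large Wilson loop has almost no fluctuations in the ground state. Hence a Wilson line running to infinity can be moved from one direction to another by a unitary operator. For the same reason a large loop measures the charge at the end of the line with certainty. Since crossing Wilson lines do not commute, the charges braid.

We should say at once what is not achieved. The spacetime is curved and geodesically incomplete, and we have neither spatial translations nor a mass gap at our disposal. The construction of anyons over a Poincar\'e invariant vacuum remains open. Proposition \ref{nogo} shows that our method cannot reach it.

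Describing charges by shifts of a Weyl algebra is a standard device. It gives braid statistics in two spacetime dimensions \cite{SW,BMT}. In four dimensions it has been used for long-range charges, with symmetric statistics \cite{BDMRS} or over an infrared background \cite{Ku}. Defining a charge by a string that runs to infinity is familiar from the toric code \cite{Na}. The geometry, and the estimates which make such strings invisible in a ground state, are what we add.

Section \ref{A} introduces the net. Sections \ref{B}--\ref{D} treat the sectors, their statistics and their ground states. Section \ref{F} deals with flat space and with four dimensions. Two technical proofs are in the appendices.

\section{The observable net}
\label{A}

We describe the field by its Cauchy data and construct its ground state. The two estimates in Lemma \ref{scale} contain all that we shall use about this state at large distances.

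\subsection{The field}

Let $M$ be $\R\times\R^2$ with the metric
\begin{equation}
\label{metric}
g=\Omega(x)^2\,(dt^2-dx^2).
\end{equation}
Here $\Omega$ is smooth, positive and rotation invariant, and equals a constant times $r^{-4}$ for large $r=|x|$. The spacetime is static and has the causal structure of Minkowski space. In particular it is globally hyperbolic, and double cones and spacelike cones are the usual ones. It may be flat on an arbitrarily large world tube.

The field is a real 1--form $B$ satisfying
\[
dB=m*B,\qquad m>0 .
\]
This is the self-dual field of \cite{TPN}. It is the dual field strength of Maxwell--Chern--Simons theory \cite{DJ}. The equation involves only the metric and the orientation.

Put $\mu\doteq m\Omega$ and let $b$ be the spatial part of $B$. We identify 1--forms on $\R^2$ with vector fields and write $b^\perp\doteq(-b_2,b_1)$ and $\curl b\doteq\partial_1b_2-\partial_2b_1$. For a suitable orientation the equation reads
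\begin{equation}
\label{eom}
\curl b=\mu B_0,\qquad \partial_tb=\nabla B_0+\mu b^\perp .
\end{equation}
The second equation, together with $\mu\,\partial_tB_0=\dv(\mu b)$, is a symmetric hyperbolic system with unit propagation speed, and it preserves the first. So (\ref{eom}) defines a one-parameter group $T_t$ on the space $\cS$ of smooth, compactly supported, real 1--forms on $\R^2$. Its generator is
\[
Db=(Lb)^\perp,\qquad Lb\doteq\mu b-\big(\nabla(\mu^{-1}\curl b)\big)^\perp .
\]
The group preserves the symplectic form and the energy form
\[
\si(b,c)\doteq\int b\wedge c=\int b^\perp\!\cdot c,\qquad
E(b,c)\doteq\int\big(\mu\,b\cdot c+\mu^{-1}\curl b\,\curl c\big),
\]
which are related by $\si(b,Dc)=\int b\cdot Lc=E(b,c)$. We write $E(b)\doteq E(b,b)$.

The algebra of observables $\cA$ is the Weyl algebra of $\cS$, with
\[
W(b)W(c)=e^{i\si(b,c)/2}\,W(b+c),\qquad \alpha_t(W(b))\doteq W(T_{-t}b).
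\]
For an open set $O\subseteq M$ let $\cS(O)$ be spanned by the forms $T_{-t}b$ with $\{t\}\times\supp b\subset O$, and let $\cA(O)$ be generated by the corresponding Weyl operators. By finite propagation speed the net is causal and satisfies the time-slice axiom. We write $O'$ for the causal complement of $O$.

\subsection{The reference representation}

The ground state is constructed in the usual way \cite{Kay}. Let $\cE$ be the real Hilbert space obtained by completing $\cS$ in the energy norm. Then $T_t$ is an orthogonal group on $\cE$, and $\cS$ is a core for its skew-adjoint generator $D$. For $c\in\cS$ put
\[
E_*(c)\doteq\sup_{b\in\cS}\frac{\si(b,c)^2}{E(b)} .
\]
For a test function $\chi$ we have $\si(b,d\chi)=\int\chi\curl b$. So the Schwarz inequality gives
\begin{equation}
\label{dual}
E_*(c)\le\int\mu^{-1}|c|^2,\qquad E_*(d\chi)\le\int\mu\chi^2 .
\end{equation}
In particular $\si(\cdot,c)=E(\cdot,Gc)$ for some $Gc\in\cE$. From $E(Db,Gc)=-E(b,c)$ we get $DGc=c$. Hence $D$ has dense range and is injective, and $G=D^{-1}$ on $\cS$.

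Write the polar decomposition as $D=-i\omega$, where $\omega$ is positive and injective and $i$ is a complex structure commuting with it. Then
\[
\langle b,c\rangle\doteq E(b,\omega^{-1}c)-i\si(b,c)
\]
is a complex scalar product on the domain of $\omega^{-1/2}$. We denote the completion by $\cH$ and its norm by $\norm{\cdot}$. We have $T_{-t}=e^{i\omega t}$, $E_*(b)=E(\omega^{-1}b)$, and
\begin{equation}
\label{mean}
\norm{b}^2\le E(b)^{1/2}E_*(b)^{1/2},\qquad b\in\cS .
\end{equation}

The real space $\cS$ is dense in $\cH$ and is a core for $\omega^{-1}$. Indeed, the orthogonal complement of $\cS$, in either of the two scalar products concerned, is invariant under $T_t$. It is therefore invariant under the spectral projections of $\omega$. Projecting onto a compact subset of $(0,\infty)$ and using the density of $\cS$ in $\cE$, we see that it vanishes.

The \emph{reference representation} $\pi_0$ is the Fock representation over $\cH$. It is irreducible. The dynamics is implemented by the second quantization $H\ge0$ of $\omega$, and the Fock vacuum $\Psi_0$ is the unique ground state, with
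\[
\langle\Psi_0,W(b)\Psi_0\rangle=e^{-\norm{b}^2/4}.
\]
We omit the symbol $\pi_0$ on Weyl operators. These are now defined for all $v\in\cH$ and depend strongly continuously on $v$.

An element $v\in\cH$ is determined by the distribution $c\mapsto\si(v,c)$ on $\cS$. We call a smooth form $w$ \emph{normalizable} if $c\mapsto\si(w,c)=\int w\wedge c$ is such a distribution, and we then regard $w$ as an element of $\cH$.

Fix a smooth function $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\psi_R(x)\doteq\psi(r/R)$. Given $R\ge1$, we say that a smooth function or form has \emph{size $\delta$ at scale $R$} if it is supported in $R\le r\le4R$, is bounded by $\delta$, and has first derivatives bounded by $\delta/R$. From now on $C$ denotes constants independent of $R$.

\begin{lemma}
\label{scale}
If a function $\chi$ and a form $b$ have size $1$ at scale $R$, then
\[
\norm{d\chi}\le CR^{-3/2},\qquad \norm{b}\le CR^{5/2}.
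\]
\end{lemma}
\begin{proof}
On the support, $\mu$ is comparable to $R^{-4}$. Since $d\chi$ has no curl, $E(d\chi)\le CR^{-4}$, while $E_*(d\chi)\le CR^{-2}$ by (\ref{dual}). Likewise $E(b)\le CR^4$ and $E_*(b)\le CR^6$. Now apply (\ref{mean}).
\end{proof}

By an \emph{angular region} we mean an open cone in $\R^2$, with any apex and with opening angle in $(0,2\pi)$. For open $U\subset\R^2$ let $U^c$ be the interior of its complement. Let $\cS(U)$ consist of the forms in $\cS$ supported in $U$, and let $\cR(U)$ be the von Neumann algebra generated by their Weyl operators. If $U$ is a disc or an angular region, then $\cR(U)$ is the algebra of the domain of dependence of $\{0\}\times U$, and $\cR(U^c)$ is the algebra of its causal complement. The domain of dependence of an angular region in a time slice is called an \emph{upright cone}.

\begin{theorem}
\label{duality}
$\cR(U)'=\cR(U^c)$ for every disc and every angular region $U$.
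\end{theorem}

The proof is in Appendix \ref{X}. By time translation, Haag duality holds for the double cones and upright cones based on any slice of constant $t$.

\section{Charged sectors induced by geometry}
\label{B}

We adopt the selection criterion of Buchholz and Fredenhagen. A representation $\pi$ of $\cA$ is \emph{cone-localized} if
\begin{equation}
\label{criterion}
\pi\restriction\cA(\cC')\ \cong\ \pi_0\restriction\cA(\cC')
\end{equation}
for every spacelike cone $\cC$, however narrow and in whatever direction.

A real linear functional $\ell$ on $\cS$ defines the automorphism $\gamma_\ell(W(c))\doteq e^{i\ell(c)}W(c)$. We write $\gamma_u$ when $\ell=\si(u,\cdot)$. For $v\in\cH$ we have $\pi_0\gamma_v=\Ad W(v)\circ\pi_0$.

Let $(r,\vp)$ be polar coordinates. A \emph{string} is a smooth 1--form $u$ on $\R^2$ which outside a compact set equals $a(\vp)\,d\vp$, for some smooth function $a$ on the circle. Its \emph{charge} is
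\[
q(u)\doteq\int a\,d\vp=\int\curl u .
\]
When $a$ has small support, $\gamma_u$ is the action of a smeared Wilson line that runs from the support of $\curl u$ to infinity.

\begin{lemma}
\label{neutral}
A string $w$ of charge zero is normalizable. More precisely, let $w=d\chi$ for large $r$, where $\chi$ is a function of $\vp$. Then the test forms
\begin{equation}
\label{close}
w_R\doteq\psi_Rw+\chi\,d\psi_R
\end{equation}
converge in $\cH$ to $w$ as $R=2^n\to\infty$.
\end{lemma}
\begin{proof}
For large $R$ we have $w_{2R}-w_R=d\big((\psi_{2R}-\psi_R)\chi\big)$. By Lemma \ref{scale} this has norm at most $CR^{-3/2}$, so the sequence is Cauchy. It is eventually equal to $w$ on every compact set.
\end{proof}

Thus the equivalence class of $\pi_0\gamma_u$ depends only on $q=q(u)$. We denote it by $\pi_q$.

\begin{theorem}
\label{sectors}
The following assertions hold.
\begin{itemize}
\item[(i)] Each $\pi_q$ is irreducible and cone-localized.
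\item[(ii)] If $q\ne q'$ and $O$ is bounded, the restrictions of $\pi_q$ and $\pi_{q'}$ to $\cA(O')$ are disjoint. In particular the $\pi_q$ are mutually inequivalent, and for $q\ne0$ they cannot be localized in any bounded region.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ Irreducibility is clear, since $\gamma_u$ is an automorphism. Any angular region $U$ contains the support of a string $u$ of charge $q$, and $\gamma_u$ is then trivial on the Weyl operators of $\cS(U^c)$. This proves (\ref{criterion}) for upright cones based at $t=0$. Arbitrary spacelike cones are treated in Appendix \ref{Z}.

$(ii)$ For large $R$ the Wilson loop $W(s\,d\psi_R)$, $s\in\R$, belongs to $\cA(O')$. By Lemma \ref{scale} it tends strongly to $1$ in $\pi_0$. Since $\si(u,d\psi_R)=q(u)$ for large $R$, it tends to $e^{isq}$ in $\pi_q$ and to $e^{isq'}$ in $\pi_{q'}$. So no non-zero operator intertwines the two restrictions.
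\end{proof}

\section{Charge structure}
\label{C}

We now compute the composition law and the statistics of these sectors. We then show that a subnet has sectors with non-Abelian statistics.

\subsection{Tensor structure and braiding}

We recall the standard construction \cite{BF,FRS,FG}. Call an angular region \emph{admissible} if the closure of its set of directions lies in $-\pi<\vp<\pi$. These regions form a directed set, and their algebras $\cR(U)$ generate a $\mathrm{C}^*$--algebra $\mathfrak B$. By Theorem \ref{duality}, a cone-localized representation is equivalent to one that acts trivially outside a given admissible region. The latter extends to an endomorphism of $\mathfrak B$ which is normal on each $\cR(U)$. These endomorphisms form a braided tensor $\mathrm{C}^*$--category, whose tensor product is composition. The braiding is
\begin{equation}
\label{eps}
\eps(\rho,\rho')\doteq V^*\rho(V).
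\end{equation}
Here $V$ is any unitary transporting $\rho'$ to an admissible region which is disjoint from that of $\rho$ and lies on its counterclockwise side.

For strings the extension is explicit. Given an admissible $U$, choose a string $u_0$ supported in $U^c$ with $q(u_0)=q(u)$. On $\cR(U)$ the extension of $\gamma_u$ is $\Ad W(u-u_0)$. Hence, whenever $v_n\in\cS(U)$ converge to $v$ in $\cH$,
\begin{equation}
\label{ext}
\gamma_u(W(v))=\lim_n e^{i\si(u,v_n)}\,W(v).
\end{equation}

Fix $u\doteq h(r)a(\vp)\,d\vp$. Here $h$ is smooth, vanishes near $0$ and equals $1$ for large $r$, while $a$ has integral $1$ and is supported in a small arc inside $(-\pi,\pi)$. Put $\rho_q\doteq\gamma_{qu}$.

\begin{theorem}
\label{braiding}
The automorphisms $\rho_q$ form a full braided subcategory of the category of cone-localized sectors. They satisfy $\rho_q\rho_{q'}=\rho_{q+q'}$, the conjugate of $\rho_q$ is $\rho_{-q}$, and
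\[
\eps(\rho_q,\rho_{q'})=e^{-iqq'/2}.
\]
In particular the statistics phase of $\rho_q$ is $e^{-iq^2/2}$, and no $\rho_q$ with $q\neq0$ has trivial monodromy with all the others.
\end{theorem}
\begin{proof}
Only the formula for $\eps$ needs proof. Let $\hat a$ have integral $1$ and be supported in an arc inside $(-\pi,\pi)$ on the counterclockwise side of that of $a$. Put
\[
\hat u\doteq h\hat a\,d\vp,\qquad w\doteq\hat u-u,\qquad
\chi(\vp)\doteq\int_{-\pi}^{\vp}(\hat a-a).
\]
By Lemma \ref{neutral} the unitary $V=W(q'w)$ transports $\gamma_{q'u}$ to $\gamma_{q'\hat u}$. The function $\chi$ has compact support in $(-\pi,\pi)$. So the forms $w_R$ of (\ref{close}) are supported in a fixed admissible region, and (\ref{ext}) applies to them.

Since $u\wedge w=0$, for large $R$ we have
\[
\si(u,w_R)=\int a\,d\vp\wedge\chi\,d\psi_R=\int a\chi\,d\vp .
\]
On the support of $a$ we have $\chi=-A$, where $A(\vp)\doteq\int_{-\pi}^\vp a$. The last integral is therefore $-\int A'A=-1/2$. Thus $\rho_q(V)=e^{-iqq'/2}V$, and (\ref{eps}) gives the result.
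\end{proof}

The monodromy $\eps(\rho_q,\rho_{q'})\eps(\rho_{q'},\rho_q)=e^{-iqq'}$ is the Aharonov--Bohm phase of one charge in the flux of the other. It comes entirely from the arc $\chi\,d\psi_R$ which closes the transporter at large distance. This arc has vanishing norm in the limit, but it always crosses the other string.

\subsection{Non-Abelian statistics}

Let $P$ be the unitary with $PW(b)P=W(-b)$ and $P\Psi_0=\Psi_0$, and let $e\doteq(1+P)/2$. The \emph{even net} consists of the observables commuting with $P$, represented on the range of $e$. Its algebras are $e(\cR(U)\cup\{P\})''e$. Their commutants are $(\cR(U)\cup\{P\})'e$, so the even net inherits Theorem \ref{duality}.

\begin{proposition}
\label{plektons}
For $q\ne0$ the restriction of $\pi_q$ to the even net is an irreducible sector which can be localized in every upright cone based at $t=0$. Its statistics parameter is $\frac12e^{-iq^2/2}$. If $q^2\notin\pi\mathbb Z$, its monodromy is not a multiple of the identity.
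\end{proposition}
\begin{proof}
We have $\pi_q\circ\Ad P\cong\pi_{-q}\not\cong\pi_q$. An irreducible representation which is moved by an automorphism of order two stays irreducible on the fixed-point algebra, so the restriction is irreducible.

Let $U$ be an angular region containing $\supp u$. Choose $b_1,b_2\in\cS(U)$, with supports disjoint from that of $u$, such that $\si(b_1,b_2)=1$. Their Weyl groups generate a copy of $\mathfrak B(L^2(\R))$, on which $\Ad P$ acts by the reflection of $\R$. In this algebra let $Y_+$ be an isometry with range $L^2(0,\infty)$, and put $Y_-\doteq PY_+P$. Then $Y_+$ and $Y_-$ have complementary ranges, and
\[
\rho(X)\doteq\sum_{s=\pm}Y_s\,\gamma_{squ}(X)\,Y_s^*
\]
is an endomorphism of the even net which is localized in $U$. The operator $\sqrt2\,Y_+^*$ maps the range of $e$ unitarily onto the Fock space and intertwines $\rho$ with $\gamma_{qu}$. Since $u$ can be replaced by a string in any angular region, this proves the localization.

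Take $U$ admissible, and choose $\hat Y_\pm$ in the same way for $\hat u$, in an admissible region disjoint from $U$. The even unitary $V\doteq\sum_s\hat Y_sW(sqw)Y_s^*$ transports $\rho$. The isometries $Y_s$ and $\hat Y_s$ are fixed by $\gamma_{\pm qu}$, and $Y_s$ commutes with $\hat Y_{s'}$, $\hat Y_{s'}^*$ and $W(\pm qw)$. The proof of Theorem \ref{braiding} therefore gives
\[
\eps(\rho,\rho)=V^*\rho(V)=\sum_{s,s'}e^{-iss'q^2/2}\,Y_{s'}Y_sY_{s'}^*Y_s^* .
\]
The square of this operator has the eigenvalues $e^{\pm iq^2}$. The left inverse $X\mapsto\frac12\sum_s\gamma_{-squ}(Y_s^*XY_s)$ of $\rho$ maps $\eps(\rho,\rho)$ to $\frac12e^{-iq^2/2}$.
\end{proof}

\section{Ground states and classification}
\label{D}

We show that the charges are stable, and that stability singles them out. A representation $\pi$ \emph{has a ground state} if $\alpha_t$ is implemented in $\pi$ by a group $e^{iH_\pi t}$ with $H_\pi\ge0$ and $\ker H_\pi\neq0$.

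We first find the classical field of a charge at rest. A form $v$ satisfies $Lv=0$ if, and only if,
\begin{equation}
\label{static}
v=\mu^{-1}(\nabla f)^\perp\qquad\text{with}\qquad\dv(\mu^{-1}\nabla f)=\mu f ,
\end{equation}
and then $f=\mu^{-1}\curl v$. Up to a factor, the equation for $f$ has exactly one smooth rotation invariant solution, and we take it to be positive. Put $p(r)\doteq2\pi rf'(r)/\mu$, so that
\[
f'=\frac{\mu p}{2\pi r},\qquad p'=2\pi r\mu f,\qquad p(0)=0 .
\]
The coefficients of this system are integrable at infinity. By Gronwall's lemma the increasing functions $f$ and $p$ are bounded, and we can normalize them by $p(\infty)=1$. Then $1-p=O(r^{-2})$ and $p'=O(r^{-3})$. Define
\[
u_*\doteq\frac{p(r)}{2\pi}\,d\vp .
\]

\begin{theorem}
\label{ground}
The following assertions hold.
\begin{itemize}
\item[(i)] $\pi_q\cong\pi_0\gamma_{qu_*}$. This representation has a ground state, which is unique and rotation invariant.
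\item[(ii)] Every irreducible cone-localized representation with a ground state is equivalent to $\pi_q$ for exactly one $q$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ The form $u_*$ differs from the string $h\,d\vp/2\pi$ by a smooth form which is $O(r^{-3})$, with derivatives $O(r^{-4})$. Decompose the difference by means of the functions $\psi_{2R}-\psi_R$, $R=2^n$. By Lemma \ref{scale} the piece at scale $R$ has norm at most $CR^{-1/2}$. So the difference is normalizable, and $\pi_q\cong\pi_0\gamma_{qu_*}$.

Moreover $\si(u_*,Dc)=\int Lu_*\cdot c=0$ for all $c\in\cS$. Hence $\gamma_{qu_*}$ commutes with $\alpha_t$, and it clearly commutes with the rotations. So $H$ implements the dynamics in $\pi_0\gamma_{qu_*}$, and $\Psi_0$ is its ground state.

$(ii)$ Let $\Psi$ be a normalized ground state of $\pi$. Define $\xi$ by
\[
\langle\Psi,\pi(W(b))\Psi\rangle=\xi(b)\,e^{-\norm{b}^2/4}.
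\]

\emph{First step: $\xi$ is a character.} We use an analyticity argument of the kind found in \cite{We}. Put $c_t\doteq T_{-t}c=e^{i\omega t}c$. The Weyl relations give
\[
\langle\Psi,\pi(W(b)W(c_t))\Psi\rangle=\xi(b+c_t)\,e^{-(\norm b^2+\norm c^2)/4}\,e^{-\langle b,c_t\rangle/2}.
\]
The left side and $\langle b,c_t\rangle$ both extend to bounded analytic functions on the upper half-plane. Hence so does $\xi(b+c_t)$. Reversing the order of the two Weyl operators gives the same conclusion on the lower half-plane. By Liouville's theorem $\xi(b+c_t)$ is constant in $t$.

It follows that $\xi(b+n)=\xi(b)$ for all $n$ in the real span $\mathcal N$ of the forms $c_t-c$. This span is dense in $\cH$, since $\omega$ is injective. Positivity of the state means that all the matrices
\[
\xi(b_k-b_j)\,e^{-i\si(b_j,b_k)/2}\,e^{-\norm{b_k-b_j}^2/4}
\]
are positive. Adding elements of $\mathcal N$, we can make each $b_j$ arbitrarily small in $\cH$ without changing the first factor. So $\xi$ is positive definite on the group $\cS$. By Bochner's theorem it is an average of characters, and each character multiplied by $e^{-\norm b^2/4}$ defines a state. Since $\Psi$ defines a pure state, $\xi$ is itself a character.

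\emph{Second step: $\xi$ comes from a static solution.} By (\ref{criterion}), $\xi$ is continuous in the norm of $\cH$ on $\cS(U^c)$, for every angular region $U$. Every element of $\cS$ lies in one of these spaces. So $\xi=e^{i\ell}$ with $\ell$ linear and bounded on each $\cS(U^c)$, and $\pi\cong\pi_0\gamma_\ell$. By (\ref{mean}), $\ell=\si(v,\cdot)$ for a distribution $v$. Since $\ell$ vanishes on $\mathcal N$, we have $\ell(Dc)=0$ for all $c$, that is, $Lv=0$. Thus $v$ has the form (\ref{static}), with $f$ smooth by elliptic regularity.

A partition of unity in the angle, together with Lemma \ref{scale}, gives
\begin{equation}
\label{growth}
|\ell(c)|\le CR^{5/2}
\end{equation}
for every form $c$ of size $1$ at a large scale $R$.

\emph{Third step: the solution is rotation invariant.} Let $y(r)$ be the coefficient of $\cos n\vp$ in the Fourier series of $f$, with $n\ge1$. Then $y(0)=0$ and
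\[
\Big(\frac{r\,yy'}{\mu}\Big)'=\frac{r\,y'^2}{\mu}+\Big(\frac{n^2}{r\mu}+r\mu\Big)y^2\ge0 .
\]
So $y^2$ is non-decreasing. If $y\neq0$, then for large $r$ it has constant sign and is bounded away from zero.

Let $\zeta\ge0$ be a non-zero test function on $(1,4)$, and put $c\doteq\zeta(r/R)\sin(n\vp)\,r\,d\vp$. This form has bounded size at scale $R$. On the other hand
\[
\ell(c)=-\int\mu^{-1}\nabla f\cdot c=\pi n\int\mu^{-1}\,y\,\zeta(r/R)\,dr
\]
grows at least like $R^5$, which contradicts (\ref{growth}). Hence $y=0$. The coefficient of $\sin n\vp$ vanishes for the same reason. So $f$ is rotation invariant and $v=qu_*$ for some $q$, which is unique by Theorem \ref{sectors}.
\end{proof}

\begin{remark}
In an irreducible representation the generator of the rotations is determined only up to a constant. The natural normalization is by the Noether charge of the classical field, which for $b=b_r\,dr+b_\vp\,d\vp$ is $J=-\int b_\vp\curl b$. For $b=qu_*$ its value is
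\[
-\frac{q^2}{2\pi}\int pp'\,dr=-\frac{q^2}{4\pi}.
\]
With this normalization the angular momentum in $\pi_q$ has its spectrum in $-q^2/4\pi+\mathbb Z$. Thus $e^{2\pi iJ}=e^{-iq^2/2}$ is the statistics phase, and the spin--statistics relation holds.
\end{remark}

\section{Flat space and four dimensions}
\label{F}

We first show that the symmetry of Minkowski space forbids charges of the above kind in every linear theory, whatever its masses and spins.

By a \emph{linear vacuum theory} on three-dimensional Minkowski space we mean the following data. There is a separable one-particle space $\cH$ with a continuous unitary representation of the Poincar\'e group that has no non-zero translation invariant vector. There is a covariant net of real subspaces $\cS(O)$, indexed by the bounded regions, whose union $\cS$ is dense. The reference representation $\pi_0$ is the Fock representation.

\begin{proposition}
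\label{nogo}
In a linear vacuum theory, let $\ell$ be a linear functional on $\cS$ such that $g\mapsto\ell(gc)$ is measurable for each $c\in\cS$. If $\pi_0\gamma_\ell$ is Poincar\'e covariant and satisfies (\ref{criterion}) for one cone $\cC$, then it is equivalent to $\pi_0$.
\end{proposition}
\begin{proof}
A functional defines a representation equivalent to $\pi_0$ exactly when it is bounded. So covariance gives $\ell\circ g^{-1}-\ell=\si(\beta(g),\cdot)$ with $\beta(g)\in\cH$. The map $\beta$ is a measurable cocycle, hence a continuous one.

The pair formed by the Poincar\'e group and its subgroup of translations has Kazhdan's property (T). Consequently, in every continuous affine isometric action of the Poincar\'e group on a real Hilbert space, the translations have a fixed point \cite[Sections 1.5 and 2.12]{BHV}. Let $v$ be such a point for the action $v\mapsto gv+\beta(g)$. Then $\ell'\doteq\ell+\si(v,\cdot)$ is translation invariant, and it is bounded on $\cS(\cC')$.

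Given $c\in\cS$, choose a spacelike vector $x$ such that the translates of $c$ by $nx$ lie in $\cS(\cC')$ for all large $n$. The spectral measure of the translations has a Lorentz invariant class and no atom at the origin, so it vanishes on planes. By the mean ergodic theorem the averages of these translates tend to $0$. Hence $\ell'(c)=0$, and $\ell$ is bounded.
\end{proof}

We now turn to four dimensions, where a multiply connected Cauchy surface leaves room for braiding. Let $N\doteq M\times\R/\mathbb Z$, with the metric $g-dy^2$. No Chern--Simons term is needed here.

\begin{corollary}
\label{proca}
The Proca field of mass $m$ on $N$, in its ground state representation, has mutually inequivalent irreducible sectors labelled by $q\in\R$. Each has a ground state and can be localized in $\cC\times\R/\mathbb Z$ for every spacelike cone $\cC$ of $M$. The operator (\ref{eps}) for two of them equals $e^{-iqq'/2}$.
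\end{corollary}
\begin{proof}
Average a Proca solution over $y$ and discard its $y$--component. This is a symplectic projection which commutes with the dynamics and preserves localization in the regions $O\times\R/\mathbb Z$. Its range consists of the Proca solutions on $M$, that is, the 1--forms $A$ with $(*d)^2A=m^2A$.

The forms $B_\pm\doteq\sqrt{m/2}\,(A\pm m^{-1}{*dA})$ satisfy $dB_\pm=\pm m*B_\pm$. Their Cauchy data are obtained from $A$ and its canonical momentum by an invertible pointwise linear map. Under this map the symplectic form becomes $\si\oplus(-\si)$, and the energy splits into two summands.

Hence, on the regions $O\times\R/\mathbb Z$, the Proca net in its ground state is the tensor product of the net of Section \ref{A} with another net in a ground state. The automorphisms $\rho_q\otimes\mathrm{id}$, with the transporters $V\otimes1$, have the stated properties.
\end{proof}

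\section{Comments and outlook}

The results show that the superselection structure of a generally covariant field depends on the spacetime in an essential way. A free field, with no charged matter and no freedom in the choice of the reference state, acquires stable charges with fractional spin and braid statistics. For these charges the underlying gauge theory is explicit, and their braiding is that of Chern--Simons theory.

The spatial end of $M$ lies at finite proper distance, although no signal reaches it in finite Killing time. As for any charge localized in cones, the compensating charge sits at that end. Equations (\ref{eom}) can also be read as Maxwell--Chern--Simons theory on flat space with the position dependent coupling $\mu(x)$, that is, in a dielectric medium.

Two questions are left open. The first is whether the $\pi_q$ exhaust the irreducible cone-localized sectors of finite statistics when no ground state is required. The second is the construction of anyons over a Poincar\'e invariant vacuum. By Proposition \ref{nogo} and \cite{BM}, one should look for these in an interacting theory.

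\appendix

\section{Proof of Theorem \ref{duality}}
\label{X}

Let $K(U)$ be the closure of $\cS(U)$ in $\cH$. By Araki's theorem \cite{Ar}, the commutant of the Weyl operators of a closed real subspace of $\cH$ is generated by the Weyl operators of its symplectic complement. One of $U$ and $U^c$ is convex, and the assertion is symmetric between them. So we may assume that $U$ is convex, and we must show the following: \emph{if $v\in\cH$ is supported in $\overline U$ as a distribution, then $v\in K(U)$.}

The difficulty is to cut $v$ off at infinity, since multiplication by $\psi_R$ creates a curl, whose energy is large. We correct the cut-off by means of an angular potential.

\begin{lemma}
\label{interp}
Let $S,S'$ be linear maps of $\cS$ with $\si(Sb,c)=\si(b,S'c)$. Assume that $E(Sb)\le C^2E(b)$ and $E(S'b)\le C^2E(b)$. Then $S$ and $S'$ extend to operators of norm at most $C$ on $\cH$.
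\end{lemma}
\begin{proof}
The bound on $S'$ gives $E_*(Sb)\le C^2E_*(b)$. Since $\cS$ is a core for $\omega^{-1}$, the map $S$ is bounded by $C$ for both norms $E(b)^{1/2}$ and $E(\omega^{-1}b)^{1/2}$. By interpolation it is bounded by $C$ for the norm $E(\omega^{-1/2}b)^{1/2}=\norm b$. The roles of $S$ and $S'$ are symmetric.
\end{proof}

\emph{First step: reduction to compact support.} This is needed only when $U$ is an angular region. Use polar coordinates about its apex, and define $\psi_R$ accordingly. For large $r$, $\mu$ is still comparable to $r^{-4}$. Choose smooth functions $a_1,a_2$ on the circle, of integral $1$, supported in the open arcs of directions of $U$ and of $U^c$ respectively.

For $b\in\cS$ put $p_b(r)\doteq\int b_\vp\,d\vp$, and define $\theta_b$ and $\theta'_b$ for $r>0$ by
\[
\partial_\vp\theta_b=b_\vp-p_ba_1,\quad\int\theta_ba_2\,d\vp=0;\qquad
\partial_\vp\theta'_b=b_\vp-p_ba_2,\quad\int\theta'_ba_1\,d\vp=0 .
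\]
Set
\[
S_Rb\doteq\psi_Rb+\theta_b\,d\psi_R,\qquad S'_Rb\doteq\psi_Rb+\theta'_b\,d\psi_R .
\]
An integration by parts gives
\[
\int\theta_bc_\vp\,d\vp=\int\theta_b\,\partial_\vp\theta'_c\,d\vp=-\int\theta'_cb_\vp\,d\vp .
\]
Hence $\si(S_Rb,c)=\si(b,S'_Rc)$.

We check the energy bound for large $R$. Since $|\theta_b|\le Cr\int|b|\,d\vp$ and $|d\psi_R|\le C/R$, we have $\int\mu|S_Rb|^2\le C\int\mu|b|^2$. Next,
\[
d(S_Rb)=\psi_R\,db+d\psi_R\wedge(b-d\theta_b)=\psi_R\,db+p_ba_1\,d\psi_R\wedge d\vp .
\]
The last term contributes at most $CR^2\sup_{r\ge R}p_b(r)^2$ to the energy. By Stokes' theorem $-p_b(r)$ is the integral of $\curl b$ outside the disc of radius $r$. So the Schwarz inequality gives $p_b(r)^2\le Cr^{-2}E(b)$. Thus $E(S_Rb)\le CE(b)$, and the same holds for $S'_R$.

By Lemma \ref{interp} the operators $S_R$ are uniformly bounded on $\cH$. Since $S_Rb=b$ for $b\in\cS$ and large $R$, they converge strongly to the identity.

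Now let $c\in\cS(U^c)$. For $R\le r\le2R$, the function $\theta'_c$ is independent of $\vp$ on a neighbourhood of the closed arc of $U$. It vanishes there, because $a_1$ is supported in that arc. So $S'_Rc\in\cS(U^c)$, and $\si(S_Rv,c)=\si(v,S'_Rc)=0$. Also $S'_Rc=0$ whenever $c$ is supported in $r>2R$. Hence $S_Rv$ has compact support in $\overline U$, and $S_Rv\to v$.

\emph{Second step: smoothing.} Let $v$ have compact support in $\overline U$, and fix $x_0\in U$. For $1\le\lambda\le2$ and $|z|\le1$ consider the maps
\[
\Phi(x)\doteq x_0+\lambda(x-x_0)+z .
\]
The pull-back by $\Phi$ preserves $\si$. The functions $\mu\circ\Phi$ and $\mu$ are uniformly comparable, so the pull-back and its inverse are uniformly bounded in the energy norm. By Lemma \ref{interp} the pull-backs are uniformly bounded on $\cH$, and by (\ref{mean}) they depend strongly continuously on $(\lambda,z)$.

Since $U$ is convex, for $\lambda>1$ and small $z$ the support of $\Phi^*v$ lies in a compact subset of $U$. Averaging over such $z$ with a smooth weight gives an element of $\cS(U)$. These elements approach $v$ as $z\to0$ and $\lambda\to1$. Hence $v\in K(U)$, which completes the proof.

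\section{Localization in arbitrary spacelike cones}
\label{Z}

We complete the proof of Theorem \ref{sectors}$(i)$. Let $\cC$ be a spacelike cone. Choose smooth functions $\kappa(\tau)$, $a(\vp)$ and $h(r)$ as follows. The function $\kappa$ has compact support in $(-1,1)$ and integral $1$, and $a$ has integral $q$. The function $h$ vanishes for $r\le R_0$ and equals $1$ for $r\ge2R_0$, where $R_0\geq1$. The supports of $\kappa$ and $a$ are so small, and $R_0$ is so large, that the points $(t,r,\vp)=(\tau r,r,\vp)$ lie in $\cC$ whenever $\tau\in\supp\kappa$, $\vp\in\supp a$ and $r\ge R_0$.

For $c\in\cS$ let $(B_0,b)$ be the solution of (\ref{eom}) with data $c$, and define
\[
I(\tau,\vp)\doteq\int h(r)\,(b_r+\tau B_0)(\tau r,r,\vp)\,dr,\qquad
\ell(c)\doteq-\int\kappa(\tau)a(\vp)\,I(\tau,\vp)\,d\tau\,d\vp .
\]
For $|\tau|<1$ the integrand of $I$ has compact support, by finite propagation speed. If $c\in\cS(\cC')$, the solution vanishes on $\cC$ and $\ell(c)=0$. So $\gamma_\ell$ is trivial on $\cA(\cC')$.

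For the string $u\doteq ha\,d\vp$ we have $\si(u,c)=-\int a\,I(0,\vp)\,d\vp$. It remains to show that $\ell-\si(u,\cdot)$ is bounded in the norm of $\cH$, for then $\pi_0\gamma_\ell\cong\pi_q$.

By the second equation in (\ref{eom}),
\[
\partial_\tau(b_r+\tau B_0)-\frac{d}{dr}(rB_0)=r(\partial_tb_r-\partial_rB_0)=r\mu\,(b^\perp)_r
\]
along $t=\tau r$. Hence
\[
\partial_\tau I=\int r\big(h\mu\,(b^\perp)_r-h'B_0\big)\,dr .
\]
Let $k(\tau)$ be $\int_{-1}^\tau\kappa$ minus the characteristic function of $\tau>0$. It has compact support in $(-1,1)$, and away from $0$ it is smooth with bounded derivatives. Integrating by parts in $\tau$ and substituting $t=\tau r$, we get
\[
\ell(c)-\si(u,c)=\int a\,k\,\partial_\tau I\,d\tau\,d\vp=\int\si(df_t-w_t,\,T_tc)\,dt ,
\]
where
\[
f_t\doteq\frac{k(t/r)\,a\,h'}{r\mu},\qquad w_t\doteq\frac{k(t/r)\,a\,h\,\mu}{r}\,dr .
\]
For $t\ne0$ these are smooth on $\R^2$.

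The forms $df_t$ are uniformly bounded in $\cH$ and vanish for $|t|>2R_0$. Decompose $w_t$ dyadically. The piece at scale $R$ has size at most $CR^{-5}$, so its norm is at most $CR^{-5/2}$ by Lemma \ref{scale}. It vanishes for $|t|>4R$. Since $T_t$ is unitary on $\cH$, this piece contributes at most $CR^{-3/2}\norm c$ to the integral over $t$. The sum over $R=2^n$ converges, and the proof is complete.

\end{document}
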